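\documentclass[12pt]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Harmonic spinors on generalized Taub-NUT spaces]
{A short proof of the absence of $L^2$ harmonic spinors on generalized
Taub-NUT spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Moroianu and S.~Moroianu gave conditions under which a cone bundle over a
compact K\"ahler manifold has no $L^2$ harmonic spinors bounded near the tip.
We derive their theorem, in all dimensions, from one computation in a moving
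frame and two energy identities. It contains the vanishing of the $L^2$ kernel
of the Dirac operator for the Iwai-Katayama metrics on $\RM^4$.
\end{abstract}
\subjclass[2020]{58J50, 58J20, 53C27}
\keywords{Dirac operator, $L^2$ harmonic spinors, generalized Taub-NUT metrics.}
\maketitle

\section{Introduction}

Iwai and Katayama \cite{IK} placed the Taub-NUT metric in a four-parameter
family of complete metrics on $\RM^4$. Let $g_\lambda$ be the Berger metric
obtained from the unit sphere $S^3$ by multiplying the length of the Hopf
circles by $\lambda$. In terms of $u=|x|^2$, these \emph{generalized Taub-NUT
metrics} are
\begin{equation}\label{ik}
g_{IK}=\frac{a+bu}{u}\left(du^2+4u^2g_{\lambda(u)}\right),\qquad
\lambda(u)=\frac1{\sqrt{1+c_1u+c_2u^2}},
\end{equation}
where $a,b,c_1,c_2>0$.

Their axial anomaly, that is, the index of the Dirac operator, was computed on
balls and annuli by Cot\u aescu, S.~Moroianu and Vi\c sinescu \cite{CMV}. On all
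of $\RM^4$ the operator is not Fredholm. S.~Moroianu and Vi\c sinescu \cite{MV}
showed that its $L^2$ kernel nevertheless has finite dimension, and conjectured
that the index is zero. This was settled by A.~Moroianu and S.~Moroianu:

\begin{theorem}[\cite{MM}]\label{th1}
Every $L^2$ harmonic spinor on $(\RM^4,g_{IK})$ is zero. Hence the Dirac
operator has $L^2$ index zero.
\end{theorem}

They obtain it from their main result \cite[Theorem 5.1]{MM}, a vanishing
theorem for metrics on $\RM^+\times M_0$, where $M_0$ is a circle bundle over a
Hodge manifold $B$. Their proof, the only one we know of, expands a spinor along
the circles and transfers each mode to a spin$^c$ spinor, first on
$\RM^+\times B$ and then on $B$. A further expansion leads to real $2\times2$
differential systems, which are excluded by a discussion of the zeros and signs
of the solutions and of the signs of the coefficients.

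The purpose of this note is to give a shorter proof of that result, restated
below as Theorem \ref{main}. There are two simplifications. The first is that
all spinors stay on $M_0$. The Dirac equation is read off from a coframe, so no
spin$^c$ structure appears, and the Levi-Civita connection of the total space is
never computed. The second is that the analysis of the $2\times2$ systems is
replaced by two inequalities. On an eigenspace of $A^2$, where $A$ is the
horizontal Dirac operator and $\mu^2$ the eigenvalue, the functions
$N=\|\psi\|^2$ and $P=\frac12(A\psi,\psi)$ of an admissible solution $\psi(t)$
satisfy $P\le0$ and
\[
N'\ge-2\mu hN,\qquad P'\ge\mu(\mu-\tfrac12)hN,
\]
for an explicit function $h>0$. The first inequality rules out $\mu\le\frac12$
and the second rules out $\mu>\frac12$. No exceptional mode has to be identified
or integrated, and this also takes care of some modes in higher dimensions which
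the discussion in \cite{MM} leaves out (Remark \ref{modes}).

From \cite{MM} we keep the idea of separating variables, and the way in which
the hypothesis at infinity is used: Lemma \ref{comp} and Step 1 below adapt the
proof of \cite[Lemma 5.3]{MM}. A spectral projection is combined with a monotone
norm already in \cite{MM07}. The splitting of the Dirac operator of a circle
bundle into horizontal, vertical and zero order parts is found in Ammann and
B\"ar \cite{AB}. The grading of spinors by the K\"ahler form is that of Kirchberg
\cite{Ki}, and $A$ is essentially the Kohn-Dirac operator of CR geometry, see
\cite{Pe} and \cite[Section 6]{Le}. We prove what we need about these objects,
assuming only basic spin and K\"ahler geometry and standard elliptic theory
\cite{LM}.

Section \ref{sect2} describes the metrics, and Section \ref{sect3} their Dirac
equation. The vanishing theorem is proved in Section \ref{sect4} and applied to
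\eqref{ik} in Section \ref{sect5}.

\section{Circle fibered warped products}\label{sect2}

Fix a compact K\"ahler manifold $(B^{2m},g_B,J)$, $m\ge1$, whose K\"ahler form
$\Omega=g_B(J\cdot,\cdot)$ has periods in $2\pi\ZM$; such a $B$ is called a Hodge
manifold. Let $q:M_0\to B$ be a principal circle bundle with a connection form
$i\xi$ such that $d\xi=q^*\Omega$. The generator $V$ of the circle action has
period $2\pi$ and $\xi(V)=1$. We omit pull-backs from the notation, and identify
vector fields on $B$ with their lifts to $H:=\ker\xi\simeq q^*TB$. These lifts
commute with $V$.

Following \cite{MM}, the \emph{circle fibered warped product} (CFWP) with smooth
warping functions $\alpha,\beta:\RM^+\to\RM^+$ is
\[
M=\RM^+\times M_0,\qquad g=dt^2+\alpha^2(t)g_B+\beta^2(t)\,\xi\otimes\xi .
\]
We shall use the abbreviations
\begin{equation}\label{hrw}
h=\frac1{\sqrt2\,\alpha},\qquad r=\frac{\beta^2}{2\alpha^2},\qquad
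w=\alpha^{2m}\beta .
\end{equation}
We give $M_0$ the volume form $dv_0=\xi\wedge dv_B$. With respect to it, $V$ is
divergence free and a lifted vector field has the same divergence as on $B$. The
volume form of $M$ is $w\,dt\wedge dv_0$.

\begin{example}\label{ex}
Let $q:S^{2m+1}\to\CM\mathrm{P}^m$ be the Hopf fibration and $\xi$ the standard
contact form of the unit sphere. Then $d\xi$ is the K\"ahler form of the
Fubini-Study metric $g_B$, normalized so that the round metric is
$\frac12g_B+\xi\otimes\xi$. Thus $\alpha=t/\sqrt2$, $\beta=t$ gives the flat
metric on $\CM^{m+1}\setminus\{0\}$. For $m=1$ the Berger metrics are
$g_\lambda=\frac12g_B+\lambda^2\xi\otimes\xi$.
\end{example}

\section{Spinors on CFWP's}\label{sect3}

Consider the Euclidean bundle $F=\RM e_0\oplus\RM v\oplus H$ over $M_0$, where
$e_0,v$ are orthonormal and $H$ carries $g_B$. The map
\[
e_0\mapsto\partial_t,\qquad v\mapsto V/\beta,\qquad H\ni X\mapsto X/\alpha
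\]
identifies the pull-back of $F$ isometrically with $TM$. Since $M$ deformation
retracts onto $M_0$, any spin structure on $M$ comes from one on $F$. Fix one,
and let $\Sigma\to M_0$ be its spinor bundle, with $X\cdot X=-|X|^2$. Spinors on
$M$ are then $t$-dependent sections of $\Sigma$. We write
$\langle\cdot,\cdot\rangle$ for the Hermitian product of $\Sigma$, and
$(\cdot,\cdot)$, $\|\cdot\|$ for the product and norm of $L^2(M_0,dv_0)$.

The Levi-Civita connection of $B$ pulls back to a connection $\nabla$ on $F$,
with $e_0$ and $v$ parallel, which lifts to $\Sigma$. We compute above a point
$y\in B$ using a local orthonormal frame $e_1,\dots,e_{2m}$ of $B$ with
$e_{2a}=Je_{2a-1}$ and $\nabla e_j=0$ at $y$. Above $y$ the $e_j$ are divergence
free, and $\nabla$ is the ordinary derivative in the local trivializations of
$\Sigma$ defined by $(e_0,v,e_1,\dots,e_{2m})$.

The operators $ie_0v$ and $ie_{2a-1}e_{2a}$, $1\le a\le m$, are commuting
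Hermitian involutions of $\Sigma$. Their product is the chirality operator, and
the sum of the last $m$ is Clifford multiplication by $i\Omega$. Fix a chirality
$\eps=\pm1$. Counting how many of the last $m$ involutions equal $-1$, we get a
parallel orthogonal splitting $\Sigma^\eps=\Sigma_0\oplus\dots\oplus\Sigma_m$
with
\begin{equation}\label{grading}
i\Omega=m-2l,\qquad ie_0v=\eps(-1)^l\qquad\text{on }\Sigma_l .
\end{equation}
Put $Z_a=(e_{2a-1}-ie_{2a})/\sqrt2$. The following operators on sections of
$\Sigma^\eps$ depend neither on the frame nor on $t$:
\begin{gather*}
\delta=\sqrt2\sum_{a=1}^m e_0Z_a\nabla_{\bar Z_a},\qquad
\delta^*=\sqrt2\sum_{a=1}^m e_0\bar Z_a\nabla_{Z_a},\\
A=\delta+\delta^*=\sqrt2\sum_{j=1}^{2m}e_0e_j\nabla_{e_j},\qquad K=-2i\nabla_V .
\end{gather*}

\begin{lemma}\label{ops}
The operator $\delta$ maps sections of $\Sigma_l$ to sections of $\Sigma_{l+1}$,
has formal adjoint $\delta^*$, and satisfies $\delta^2=0$. The operator $K$ is
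symmetric, preserves each $\Sigma_l$, commutes with $\delta$ and $\delta^*$, and
has integer eigenvalues.
\end{lemma}

\begin{proof}
The Clifford relations give $[i\Omega,Z_a]=-2Z_a$, so $\delta$ raises $l$ by one.
The function $\langle\delta\phi,\chi\rangle-\langle\phi,\delta^*\chi\rangle$ is
the divergence of $\sqrt2\sum_a\langle e_0Z_a\phi,\chi\rangle\bar Z_a$, so its
integral is zero. As the $Z_a$ anticommute, above $y$ we have
\[
\delta^2=\sum_{a,b}Z_aZ_b\,[\nabla_{\bar Z_a},\nabla_{\bar Z_b}]
=\sum_{a,b}Z_aZ_b\left(R(\bar Z_a,\bar Z_b)
-\Omega(\bar Z_a,\bar Z_b)\nabla_V\right),
\]
where $R$ is the curvature of $B$ acting on $\Sigma$. This vanishes because $R$
and $\Omega$ are of type $(1,1)$.

In our trivializations $K=-2iV$, and the coefficients of $\Omega$, $\delta$ and
$\delta^*$ are constant along the fibers. This gives the commutation properties,
and $K$ is symmetric since $\dv V=0$. Parallel transport around a fiber is the
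identity on $F$, hence $\pm1$ on $\Sigma$. An eigenvalue $k$ of $K$ therefore
satisfies $e^{i\pi k}=\pm1$.
\end{proof}

\begin{prop}\label{dirac}
Let $\Phi$ be a harmonic spinor of chirality $\eps$ on $M$. Then
$\Psi=w^{1/2}\Phi$ satisfies
\begin{equation}\label{evol}
\Psi'=hA\Psi+\frac1{2\beta}\,ie_0v\,(K+r\,i\Omega)\Psi,
\end{equation}
where the prime denotes $\partial/\partial t$.
\end{prop}

\begin{proof}
In an orthonormal frame $(E_a)$ of any spin manifold, with coframe $(E^a)$, the
Dirac operator is given by the classical formula
\begin{equation}\label{frame}
D=\sum_aE_a\cdot\left(\partial_{E_a}+\tfrac12\dv E_a\right)
-\tfrac14\sum_a(E^a\wedge dE^a)\cdot{}
\end{equation}
Indeed, the zero order part of $D$ is $\frac14\sum\Gamma_{ab}^cE_aE_bE_c$, where
the Christoffel symbols $\Gamma_{ab}^c$ are skew in $b,c$. The terms with $a=b$
or $a=c$ give the divergences, as $\dv E_b=\sum_a\Gamma_{ab}^a$. Those with three
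distinct indices give the last sum, as
$dE^b=\sum_{a,c}\Gamma_{ab}^cE^a\wedge E^c$.

We apply \eqref{frame} to the frame $(\partial_t,V/\beta,e_j/\alpha)$, whose
coframe is $(dt,\beta\xi,\alpha e^j)$. Above $y$ the only divergence left is
$\dv\partial_t=w'/w$. There we also have $de^j=0$, so that
\[
\sum_aE^a\wedge dE^a=\beta^2\xi\wedge\Omega
=\frac{\beta}{\alpha^2}\,(\beta\xi)\wedge(\alpha^2\Omega).
\]
This form acts on $\Sigma$ as $\frac\beta{\alpha^2}v\,\Omega$. Conjugation by
$w^{1/2}$ removes the divergence term and leaves
\[
w^{1/2}Dw^{-1/2}=e_0\partial_t+\frac1\alpha\sum_{j=1}^{2m}e_j\nabla_{e_j}
+\frac1{2\beta}\,v\,(2\nabla_V-r\Omega).
\]
Multiplying on the left by $e_0$ yields \eqref{evol}.
\end{proof}

\section{Harmonic spinors on CFWP's}\label{sect4}

The following is \cite[Theorem 5.1]{MM}. There the spin structure is induced by
a spin$^c$ structure on $B$ and the lower bound in (c) is strict; we need
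neither assumption.

\begin{theorem}\label{main}
Let $(M,g)$ be a CFWP over a Hodge manifold $B^{2m}$, with any spin structure.
Suppose that
\begin{enumerate}
\item[(a)] $\displaystyle\int_x^\infty
e^{-\int_x^t\frac{ds}{\sqrt2\alpha(s)}}\,dt=\infty$ for every $x>0$;
\item[(b)] $\alpha(t)\to0$ as $t\to0$;
\item[(c)] $\frac{m-1}m\,2\alpha^2\le\beta^2\le2\alpha^2$ on $\RM^+$.
\end{enumerate}
Then every $L^2$ harmonic spinor on $M$ which is bounded near $t=0$ is zero.
\end{theorem}

Hypothesis (a) enters only through the next observation.

\begin{lemma}\label{comp}
Assume {\rm(a)}. If $f:\RM^+\to\RM$ is $C^1$, integrable, and satisfies
$f'\ge-h|f|$, then $f\le0$.
\end{lemma}

\begin{proof}
Suppose $f(x)>0$. The function $f(t)e^{\int_x^th}$ is non-decreasing as long as
it is positive, so $f(t)\ge f(x)e^{-\int_x^th}$ for all $t\ge x$. By (a), $f$ is
not integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
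Let $\Phi$ be such a spinor. It is smooth, and its two chiral parts can be
treated separately, so we assume that it has chirality $\eps$. Put
$\Psi=w^{1/2}\Phi$. Then $\int_0^\infty\|\Psi\|^2dt=\int_M|\Phi|^2$ is finite.
Moreover $\|\Psi\|\to0$ as $t\to0$, because $w\to0$ by (b) and (c).

The symmetric operator $A^2+K^2$ on the closed manifold $M_0$ is elliptic, with
principal symbol $\zeta\mapsto2\sum_j\zeta(e_j)^2+4\zeta(V)^2$. Hence its
eigenspaces are finite-dimensional, consist of smooth sections, and span a dense
subspace of $L^2$ \cite[Ch.~III, \S5]{LM}. Since it commutes with $K$, the same
holds for the spaces
\[
E=\ker(A^2-\mu^2)\cap\ker(K-k),\qquad\mu\ge0,\quad k\in\ZM.
\]
It is enough to show that the orthogonal projection $\psi(t)$ of $\Psi(t)$ on
each $E$ vanishes.

By Lemma \ref{ops}, the operators $\delta$, $\delta^*$ and the projections on the
$\Sigma_l$ commute with $K$ and with $A^2=\delta\delta^*+\delta^*\delta$. So they
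and their adjoints preserve $E$, and therefore they commute with the projection
on $E$. By \eqref{grading} and \eqref{evol}, the components $\psi_l$ of $\psi$ in
$\Sigma_l$, $0\le l\le m$, satisfy
\begin{equation}\label{ode}
\psi_l'=\rho_l\psi_l+h(\delta\psi_{l-1}+\delta^*\psi_{l+1}),\qquad
\rho_l=\eps(-1)^l\,\frac{k+(m-2l)r}{2\beta},
\end{equation}
with $\psi_{-1}=\psi_{m+1}=0$. Hypothesis (c) says that $1-\frac1m\le r\le1$, and
no fraction with denominator at most $m$ lies strictly between these bounds.
Consequently
\begin{equation}\label{rho}
\text{no $\rho_l$ changes sign on $\RM^+$,}\qquad\text{and}\qquad
|\rho_l+\rho_{l+1}|=\frac r\beta=\sqrt r\,h\le h .
\end{equation}

Set
\[
n_l=\|\psi_l\|^2,\qquad p_l=\re(\delta\psi_l,\psi_{l+1}),\qquad
N=\sum_ln_l,\qquad P=\sum_lp_l=\tfrac12(A\psi,\psi).
\]
From $\|\delta\psi\|^2+\|\delta^*\psi\|^2=\|A\psi\|^2=\mu^2N$ we get
$|p_l|\le\mu N$ and $|P|\le\frac\mu2N$. As $N\le\|\Psi\|^2$, all these functions
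are integrable on $\RM^+$ and tend to $0$ at $t=0$. Equation \eqref{ode} and
$\delta^2=0$ give the two identities on which the proof rests:
\begin{align}
p_l'&=(\rho_l+\rho_{l+1})p_l
+h\left(\|\delta\psi_l\|^2+\|\delta^*\psi_{l+1}\|^2\right),&&0\le l<m,
\label{dp}\\
\tfrac12n_l'&=\rho_ln_l+h(p_{l-1}+p_l),&&0\le l\le m.\label{dn}
\end{align}

\emph{Step 1: $p_l\le0$ for all $l$.} By \eqref{rho} and \eqref{dp} we have
$p_l'\ge-h|p_l|$, and Lemma \ref{comp} applies.

\emph{Step 2: $\rho_ln_l\ge0$ for all $l$.} This is clear if $\rho_l\ge0$.
Otherwise $\rho_l\le0$ everywhere, so $n_l'\le0$ by \eqref{dn} and Step 1. Being
non-negative with limit $0$ at $t=0$, the function $n_l$ then vanishes.

\emph{Step 3: $N=0$.} Summing \eqref{dn} and \eqref{dp} over $l$, and using
\eqref{rho} and the first two steps, we find
\[
N'\ge4hP\ge-2\mu hN,\qquad P'\ge hP+\mu^2hN\ge\mu(\mu-\tfrac12)hN .
\]
If $\mu\le\frac12$, the first inequality and Lemma \ref{comp} give $N=0$. If
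$\mu>\frac12$, the second shows that $P$ is non-decreasing. But $P\le0$ and
$P\to0$ at $t=0$, so $P=0$, and the same inequality gives $N=0$.
\end{proof}

\begin{remark}\label{modes}
The last part of the proof in the arXiv version of \cite{MM} asserts that the
diagonal coefficients $\rho,\tau$ of its $2\times2$ system can both be positive
only if $k=0$ and $m=2l+1$, and then uses $\rho=\tau$ to integrate the system.
The assertion holds for $m=1$, which is the case needed for Theorem \ref{th1},
but not in general. In the notation of that paper, $m=2$, $l=0$, $k=1$,
$\eps=-1$ gives $\rho=\frac{2r-1}{2\beta}$ and $\tau=\frac1{2\beta}$, both
positive for $\frac12<r\le1$. Step 3 covers such modes together with all the
others.
\end{remark}

\section{Application to generalized Taub-NUT metrics on $\RM^4$}\label{sect5}

\subsection{Radial metrics on $\RM^{2m+2}$}
Suppose that a CFWP over the Hopf fibration extends to a smooth metric on
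$\RM^{2m+2}$. A harmonic spinor on $\RM^{2m+2}$ is smooth, hence bounded near the
origin. So under (a)--(c) the whole $L^2$ kernel of the Dirac operator is zero.
Condition (a) holds whenever $\sqrt2\alpha(t)\ge t$ for large $t$, and in
particular for the flat metric of Example \ref{ex}.

\subsection{The Iwai-Katayama metrics}
It remains to write \eqref{ik} in this form.

\begin{proof}[Proof of Theorem \ref{th1}]
The $1$-form $\eta=u\xi$ is smooth on $\RM^4$, and
\[
g_{IK}=4(a+bu)\left(g_{\mathrm{eucl}}
-(c_1+c_2u)\lambda^2(u)\,\eta\otimes\eta\right),
\]
so the metric is smooth at the origin. Let $\gamma(u)=\sqrt{(a+bu)/u}$. The arc
length $t=\int_0^u\gamma$ is a diffeomorphism of $\RM^+$. By Example \ref{ex},
in this variable $g_{IK}$ is the CFWP with
\[
m=1,\qquad\alpha=\sqrt2\,u\gamma=\sqrt{2u(a+bu)},\qquad\beta=2u\gamma\lambda .
\]
Condition (b) is clear, and (c) holds since $r=\lambda^2\in(0,1)$. Finally
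$h\,dt=du/(2u)$ and $\gamma\ge\sqrt b$, so for $x=t(u_0)$ the integral in (a)
equals
\[
\int_{u_0}^\infty\sqrt{u_0/u}\;\gamma(u)\,du=\infty .
\]
Theorem \ref{main} now gives the result.
\end{proof}

\end{document}
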